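\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{booktabs,tabularx}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Par}{\operatorname{Par}}

\title{The Approximability of the Knapsack Problem\\ for Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the geometric knapsack problem for convex polyhedra in three dimensions. Given $n$ convex polyhedra with profits, we want to pack a most profitable subset into the unit cube. Good approximation algorithms exist for boxes, for fat objects, and for convex polygons in the plane. To our knowledge, no nontrivial guarantee was known for general convex polyhedra.

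We determine the best polynomial-time approximation ratio up to a factor $n^\varepsilon$, with and without resource augmentation. If the algorithm may enlarge the cube by a factor $1+\delta$, for any fixed $\delta>0$, we obtain ratio $n^{o(1)}$ under translations and a constant ratio under rigid motions. The translational algorithm solves a knapsack problem on a tree, and its analysis rests on the Kakeya estimate of Wang and Zahl. Recent tube estimates of OpenAI make its ratio polylogarithmic.

If the cube may not be enlarged, we show that it is NP-hard to achieve ratio $n^{1-\varepsilon}$, even with unit profits, and whether or not rotations are allowed. The same hardness holds for bin packing of convex polyhedra.
\end{abstract}

\section{Introduction}

When a container cannot hold all available objects, one has to decide both which objects to take and where to put them. We study this \emph{geometric knapsack problem} for convex polyhedra. The input consists of $n\geq2$ full-dimensional convex polyhedra $K_1,\ldots,K_n\subset\R^3$, given by their rational vertices, and profits $p_1,\ldots,p_n>0$. A \emph{packing} places a subset $S$ of the objects in $[0,1]^3$ without overlap of their interiors, and it earns the profit $p(S)=\sum_{i\in S}p_i$. We write $\OPT$ for the largest profit of a packing. We consider both \emph{translations}, where the orientation of each object is prescribed, and \emph{rigid motions}, where it is free.

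The problem describes, for instance, the choice of parts for one run of a 3D printer. The build chamber is fixed, the parts have irregular shapes, and their orientations are often dictated by the printing process~\cite{OhWLS20}.

The theory has concentrated on simpler shapes. For axis-parallel boxes in three dimensions, Diedrich, Harren, Jansen, Th\"ole, and Thomas~\cite{DHJTT08} gave a $(7+\varepsilon)$-approximation, which was later improved to $139/29+\varepsilon$~\cite{JKKST25}. For other shapes, it is common to allow \emph{$\delta$-augmentation}: the algorithm may use a cube of side $1+\delta$, while its profit is compared with the optimum for the unit cube. In this model, fat convex objects admit an approximation scheme~\cite{ABGKMW24}. General convex objects have been treated in the plane by Merino and Wiese~\cite{MW20}. They obtain a constant ratio under rigid motions, without augmentation, in quasi-polynomial time when the input numbers are quasi-polynomially bounded. We are not aware of any nontrivial guarantee for general convex objects in three dimensions.

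\paragraph{Results.}
We show that the approximability of the problem depends on whether there is any room to spare. Our first result is an algorithm for translations.

\begin{theorem}
\label{thm:main}
For every $0<\delta<1$, the translational knapsack problem for $n$ convex polyhedra in $\R^3$ has a polynomial-time $(n^{o(1)}/\delta^3)$-approximation algorithm with $\delta$-augmentation. If all coordinate widths of the objects are at most $1-\delta$, no augmentation is needed.
\end{theorem}

Here $n^{o(1)}$ stands for a function that is $O_\varepsilon(n^\varepsilon)$ for every $\varepsilon>0$. If each object has a list of at most $r$ allowed orientations, we can run the algorithm once for each position in the lists and lose a further factor $r$. Thus the theorem also covers rotations by right angles.

The factor $n^{o(1)}$ comes from a bound on the volume of a union of tubes, and better bounds improve it.

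\begin{theorem}
\label{thm:polylog}
With the tube estimate from the formalization~\cite{OpenAILean}, the ratio in Theorem~\ref{thm:main} is $O(\delta^{-3}\log^{69}n)$. Assuming the Kakeya maximal estimate announced in~\cite[Corollary~9.1]{OpenAI}, it is $O(\delta^{-3}\log^7n)$.
\end{theorem}

For boxes, augmentation changes the achievable ratio only by a constant factor. For convex polyhedra, it cannot be dispensed with. Without it, one can hardly beat the $n$-approximation that packs a single object.

\begin{theorem}
\label{thm:hard}
For every $\varepsilon>0$, it is NP-hard to approximate the knapsack problem for $n$ convex polyhedra with unit profits within a factor $n^{1-\varepsilon}$. The same holds for bin packing, where all objects must be packed into as few unit cubes as possible. Both statements hold under translations and under rigid motions.
\end{theorem}

Aamand, Abrahamsen, and Bartlmae~\cite{AAB26} gave an $n^{o(1)}$-approximation for translational bin packing of convex polyhedra with coordinate widths at most $1-\delta$. Theorem~\ref{thm:hard} shows that their restriction on the widths cannot be dropped unless $\mathrm P=\mathrm{NP}$.

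The remaining case, rigid motions with augmentation, follows from standard tools.

\begin{theorem}
\label{thm:rigid}
For every fixed $0<\delta<1$, the knapsack problem for convex polyhedra under rigid motions has a polynomial-time $O(\delta^{-6})$-approximation algorithm with $\delta$-augmentation.
\end{theorem}

Table~\ref{tab:results} collects the four cases.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
&\textbf{Rigid motions}&\textbf{Translations}\\
\midrule
\textbf{Cube of side $1+\delta$}&$O(1)$&$n^{o(1)}$, $O(\log^{69}n)$, $O(\log^7n)$\\
\textbf{Unit cube}&NP-hard within $n^{1-\varepsilon}$&NP-hard within $n^{1-\varepsilon}$\\
\bottomrule
\end{tabularx}
\caption{Our results on the knapsack problem for convex polyhedra, for fixed $\delta>0$. The polylogarithmic ratios use the estimates named in Theorem~\ref{thm:polylog}.}
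\label{tab:results}
\end{table}

\paragraph{Previous Techniques.}
A standard way to approximate a geometric knapsack problem is to select objects by their ratio of profit to volume, and then to show that a good fraction of the selection fits. This works for boxes. It also works for small convex objects that may be rotated, since each of them can be enclosed in a box of comparable volume~\cite{AS18}. It fails under translations in three dimensions. Flat unit disks have no volume, but $n$ of them with suitable normals need a container of volume $\Omega(\sqrt n)$~\cite{ACCPS26}.

The closest work to ours is~\cite{AAB26}, which packs \emph{all} given polyhedra by translations into a box of nearly minimum volume. It rounds the objects to parallelepipeds, stacks these along minimum spanning trees, arranges the stacks in a fan, and bounds the length of the trees with the Kakeya estimate. Theorem~\ref{thm:main} uses this geometry. Lemmas~\ref{lem:stack}, \ref{lem:fan}, \ref{lem:count}, and~\ref{lem:round} are versions of statements from~\cite{AAB26}, which we prove in the form we need. A minimum-volume algorithm does not say which objects to leave out, however, and the space taken by an object depends on which others are chosen. The selection step is new.

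On the hardness side, it is classical that arbitrarily many convex polyhedra can touch pairwise~\cite{Tietze05,Besicovitch47}, and that every graph is the intersection graph of convex sets in $\R^3$~\cite{Wegner67}; see also~\cite{ERSSW19}. This makes it hard to choose disjoint objects whose positions are given. In a packing problem the positions are not given, so we need a representation in which the cube itself holds every object in place.

\subsection{The Kakeya volume estimate}

A \emph{$\rho$-tube} is the set of points at distance less than $\rho$ from a segment of length one in $\R^3$. A family of $\rho$-tubes is \emph{separated} if the directions of any two of its segments form an unoriented angle of at least $\rho$. We use the theorem of Wang and Zahl~\cite[Theorem~1.2]{WZ25} in the following form, which puts no restriction on the positions of the tubes; see~\cite[Appendix~A]{AAB26}.

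\begin{theorem}
\label{thm:kakeya}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all $0<\rho\leq1$, the union of a separated family of $m$ $\rho$-tubes has volume at least $m\rho^{2+\varepsilon}/C_\varepsilon$.
\end{theorem}

Let $\Lambda_n\geq1$ be the smallest number such that
\begin{equation}
\label{eq:kakeya}
\vol(T_1\cup\dots\cup T_m)\geq\frac{m\rho^2}{\Lambda_n}
\end{equation}
for every $\rho\in[\frac1{32n^2},\frac1{16}]$ and every separated family of $\rho$-tubes $T_1,\ldots,T_m$. Theorem~\ref{thm:kakeya} gives $\Lambda_n=n^{o(1)}$. As shown in~\cite[Appendix~B]{AAB26}, the estimate from~\cite{OpenAILean} replaces the factor $\rho^\varepsilon$ by $\log^{-66}(1/\rho)$, and the one announced in~\cite{OpenAI} replaces it by $\log^{-4}(1/\rho)$. These give $\Lambda_n=O(\log^{66}n)$ and $\Lambda_n=O(\log^4n)$, respectively. Our algorithm does not need to know $\Lambda_n$.

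\subsection{Discussion of our techniques}

\paragraph{Upper bound.}
Flat objects of similar orientation can be stacked closely, so they share the cost of the space around them. We model this by a tree whose leaves are the objects and whose inner nodes are dyadic cells of orientations. A set of objects pays once for every node above its leaves. A set of small weight can be packed into a small volume. Conversely, the Kakeya estimate bounds the weight that a feasible solution has on each level of the tree. We may therefore replace the geometric constraint by a budget on the weight, and the resulting problem can be solved exactly by dynamic programming.

\paragraph{Hardness.}
We represent the vertices of a graph by thin polyhedra along a main diagonal of the cube. Both ends of each polyhedron are wedged into corners. This determines its position up to the symmetries of the cube and a negligible error, even if rotations are allowed. The widths of the polyhedra increase geometrically at one end and decrease geometrically at the other. Hence, for all $i<j$, there is a place along the diagonal where polyhedra $i$ and $j$ are equally wide and all polyhedra between them are much narrower. There the two can reach around the others and meet. We let them do so exactly when $ij$ is an edge.

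\section{Selecting and packing parallelepipeds}
\label{sec:algorithm}

We begin with objects of a special form, and pass to general polyhedra in Section~\ref{sec:reduction}. For three vectors $f_1,f_2,f_3$, let
\[
\Par(f_1,f_2,f_3)=\{\lambda_1f_1+\lambda_2f_2+\lambda_3f_3:|\lambda_1|,|\lambda_2|,|\lambda_3|\leq\tfrac12\}.
\]
A \emph{standard parallelepiped} of \emph{type} $(b,c)$ is a set
\[
P_i=\Par\bigl((a_i,0,0),\,(u_i,b,0),\,(v_i,k_ib,c)\bigr)
\]
with coordinate widths at most $1$, where $a_i>0$, $k_i$ is an integer, and $b,c$ are powers of two. In particular, $a_i,|u_i|,|v_i|,|k_i|b,b,c\leq1$, and $\vol(P_i)=a_ibc$. The \emph{shadow} of $P_i$ is its projection to the $yz$-plane, a parallelogram with edges $(b,0)$ and $(k_ib,c)$.

In this section and the next, we fix a type with $b,c\geq1/n$ and consider at most $n$ objects of this type. We put $d(i,i')=|u_i-u_{i'}|+|v_i-v_{i'}|$. We use two ways of placing objects.

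\begin{lemma}
\label{lem:stack}
Let objects $1,\ldots,r$ have the same shadow, and let $x_1=0$ and
\[
x_{i+1}=x_i+\tfrac12\bigl(a_i+a_{i+1}+d(i,i+1)\bigr).
\]
Then the sets $P_i+(x_i,0,0)$ have pairwise disjoint interiors.
\end{lemma}

\begin{proof}
Consider the line parallel to the $x$-axis over the shadow point $\lambda_2(b,0)+\lambda_3(kb,c)$, where $k$ is the common value of the $k_i$. It meets object $i$ in an interval of length $a_i$ centred at $x_i+\lambda_2u_i+\lambda_3v_i$. As $|\lambda_2|,|\lambda_3|\leq\frac12$, the centre for $i+1$ exceeds the centre for $i$ by at least $(a_i+a_{i+1})/2$. So on every such line the intervals appear in order and share at most endpoints.
\end{proof}

\begin{lemma}
\label{lem:fan}
Consider parallelograms with edges $(b_i,0)$ and $(q_i,c_i)$, where $b_i>0$, $\sum_ib_i\leq1$, $|q_i|\leq1$, and $0<c_i\leq h$. They can be packed by translations into a rectangle of width $3$ and height $h$.
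\end{lemma}

\begin{proof}
Place the bottom edges side by side in $[0,1]\times\{0\}$, in order of nondecreasing $q_i/c_i$. The section of parallelogram $i$ at height $z$ is empty or equals its bottom edge shifted by $zq_i/c_i$. These shifts preserve the order, and they have absolute value at most $1$.
\end{proof}

\subsection{The algorithm}

Let $J=\lceil\log_2n\rceil$. For $0\leq j\leq J$, the \emph{cell} of object $i$ on level $j$ is the triple
\[
\bigl(k_i,\ \lfloor2^ju_i\rfloor,\ \lfloor2^jv_i\rfloor\bigr).
\]
We build a tree with a root of weight $0$ and, for each $j$, one node of weight $2^{-j}$ for every cell that occurs on level $j$. The cells on level $0$ are children of the root, and every other cell is a child of the cell containing it on the previous level. Object $i$ is a leaf below its cell on level $J$. The weight of this leaf is $a_i$, rounded up to a multiple of $2^{-J}$.

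For a set $S$ of objects, let $W(S)$ be the total weight of the leaves in $S$ and their ancestors, each counted once. Then $W(S)$ is a multiple of $2^{-J}$ between $0$ and $3n$. We call these $O(n^2)$ numbers \emph{budgets}. For each budget $B$, we perform three steps, which are summarized in Algorithm~\ref{alg:type}.

\begin{enumerate}[(1)]
\item \emph{Select.} Find a most profitable set $S_B$ with $W(S_B)\leq B$.
\item \emph{Stack.} For each cell on level $0$, list the objects of $S_B$ below it in depth-first order and place them as in Lemma~\ref{lem:stack}. The objects of one stack that have the same value of $\lfloor x_i\rfloor$ form a \emph{block}. A block lies in a prism of length $2$ over its shadow.
\item \emph{Fill.} Keep the $1/(bc)$ most profitable blocks, or all of them if there are fewer. Split them into at most $1/c$ layers of at most $1/b$ blocks each. Arrange the shadows in each layer by Lemma~\ref{lem:fan} with $h=c$, and put the layers on top of each other.
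\end{enumerate}

\begin{algorithm}[ht]
\caption{Knapsack for one type}
\label{alg:type}
\begin{algorithmic}[1]
\State Build the weighted tree of cells.
\For{each budget $B$}
\State Compute a most profitable set $S_B$ with $W(S_B)\leq B$.
\State Stack $S_B$ in depth-first order and divide the stacks into blocks.
\State Pack the $1/(bc)$ most profitable blocks in layers.
\EndFor
\State \Return the most profitable of these packings.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:select}
Algorithm~\ref{alg:type} runs in polynomial time and returns a translational packing in a $2\times3\times1$ box. For every set $S$ of objects, the profit of this packing is at least
\[
\frac{p(S)}{\max\{1,\,4bc\,W(S)\}}.
\]
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:stack} and~\ref{lem:fan} show that each layer is a packing in a $2\times3\times c$ box, and there are at most $1/c$ layers.

Step~(1) is a tree knapsack problem~\cite{JN83}. For each node and each budget, we compute the most profitable set of leaves below the node whose paths up to the node have total weight within the budget. We add the children one at a time and try all divisions of the budget. The weight of the node itself is paid unless the set is empty. There are $O(n\log n)$ nodes and $O(n^2)$ budgets, so this takes polynomial time, as do the other steps.

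Next, we count the blocks. Let $S'$ be the set of objects in one stack. Suppose that $i'$ directly follows $i$ in the stack, and that their lowest common ancestor is on level $j$. Then $d(i,i')\leq2\cdot2^{-j}$. The child of this ancestor on the path to $i'$ has weight at least $2^{-j-1}$, also when it is the leaf $i'$. We charge $d(i,i')$ to this child. Since $i'$ is the first object of $S'$ in its subtree, no node is charged twice. The distances between consecutive objects therefore sum to at most $4W(S')$.

Also $\sum_{i\in S'}a_i\leq W(S')$, so all offsets $x_i$ lie in $[0,3W(S')]$. The cell on level $0$ has weight $1$, and hence the stack has at most $3W(S')+1\leq4W(S')$ blocks. Different stacks share only the root, so there are at most $4W(S_B)$ blocks in total.

Finally, take $B=W(S)$. Then $p(S_B)\geq p(S)$, and Step~(3) keeps the best $1/(bc)$ out of at most $4W(S)$ blocks.
\end{proof}

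\subsection{Bounding the weight of a feasible solution}

To apply Lemma~\ref{lem:select} to an optimal solution, we have to bound its weight. We treat one level at a time, using the following lemma, which is proved in Section~\ref{sec:count}.

\begin{lemma}
\label{lem:count}
If the objects in $S$ can be packed into the unit cube by translations, then they occupy $O(2^j\Lambda_n/(bc))$ cells on level $j$, for every $0\leq j\leq J$.
\end{lemma}

\begin{lemma}
\label{lem:type}
If the objects in $S$ can be packed into the unit cube by translations, then Algorithm~\ref{alg:type} earns profit $\Omega(p(S)/(\Lambda_n\log n))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, each of the $J+1$ levels contributes $O(\Lambda_n/(bc))$ to $W(S)$. The objects in $S$ have total volume at most $1$, so the leaves contribute at most $\sum_{i\in S}a_i+n2^{-J}\leq2/(bc)$. Thus $bc\,W(S)=O(\Lambda_n\log n)$, and Lemma~\ref{lem:select} applies.
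\end{proof}

\section{The counting bound}
\label{sec:count}

We now prove Lemma~\ref{lem:count} by the thickening argument of~\cite[Section~3]{AAB26}. Fix a packing of $S$ in the unit cube, let $o_i$ be the centre of object $i$ in this packing, and put $\tau=2^{-j}$.

Choose one object from every occupied cell on level $j$. Classify the chosen objects by $\lfloor u_i/\tau\rfloor$ modulo $5$ and $\lfloor v_i/\tau\rfloor$ modulo $2$, and keep the largest of these ten classes. It is enough to bound the number of kept objects. Those with the same value of $\lfloor u_i/\tau\rfloor$ form a \emph{group}. For distinct kept objects $i,i'$, we have
\begin{enumerate}[(i)]
\item $|u_i-u_{i'}|>4\tau$ if they are in different groups;
\item $k_i\neq k_{i'}$ or $|v_i-v_{i'}|>\tau$ if they are in the same group.
\end{enumerate}

\paragraph{Thickened objects.}
For each kept object, let
\[
Q_i=o_i+\Par\bigl((\tau,0,0),\,\tfrac14(u_i,b,0),\,(v_i,k_ib,c)\bigr).
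\]
All these sets lie in $[-\frac12,\frac32]\times[0,1]^2$, which has volume $2$.

We claim that $Q_i$ and $Q_{i'}$ have disjoint interiors if $i$ and $i'$ are in different groups. Suppose that $(x,y,z)$ is interior to both. The open parallelogram
\[
\{o_i+\lambda_2(u_i,b,0)+\lambda_3(v_i,k_ib,c):|\lambda_2|,|\lambda_3|<\tfrac12\}
\]
lies in the interior of the placed object $i$. Its section at height $z$ contains the points $(\ell_i(y'),y',z)$ with $|y'-y|\leq3b/8$, where $\ell_i$ is an affine function of slope $u_i/b$ with $|\ell_i(y)-x|<\tau/2$. The same is true for $i'$. So $|\ell_i(y)-\ell_{i'}(y)|<\tau$, while the two slopes differ by more than $4\tau/b$ by~(i). The functions therefore agree at some $y'$ with $|y'-y|<b/4$. This gives a common interior point of the two placed objects, a contradiction.

\paragraph{Tubes.}
Fix a group with $m$ objects, and let $u_0=\tau\lfloor u_i/\tau\rfloor\in[-1,1]$ for its members. The linear map $T(x,y,z)=(bx-u_0y,\tau y,z/c)$ has determinant $b\tau/c$. It takes $Q_i$ to a translate of
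\[
\Par\bigl((b\tau,0,0),\,\tfrac14(b(u_i-u_0),b\tau,0),\,D_i\bigr),
\qquad D_i=\bigl(b(v_i-k_iu_0),\,k_ib\tau,\,1\bigr).
\]
We have $1\leq\|D_i\|\leq\sqrt6$. Since $0\leq u_i-u_0<\tau$, the centred parallelogram spanned by the first two edges contains the horizontal disk of radius $b\tau/8$.

Let $\rho=b\tau/16$, and note that $\rho\in[\frac1{32n^2},\frac1{16}]$. A point of the centred $\rho$-tube in direction $D_i$ has the form $sD_i+e$ with $|s|\leq\frac12$ and $\|e\|<\rho$. If $e_z$ is the last coordinate of $e$, this point equals $(s+e_z)D_i+(e-e_zD_i)$. Here $|s+e_z|<1$, and the second summand is horizontal and has norm less than $4\rho=b\tau/4$. Hence $2T(Q_i)$ contains a $\rho$-tube in direction $D_i$.

By~(ii), distinct members of the group satisfy $\|D_i-D_{i'}\|\geq b\tau$. This difference is horizontal and $D_i$ has last coordinate $1$, so
\[
\|D_i\times D_{i'}\|=\|D_i\times(D_{i'}-D_i)\|\geq b\tau.
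\]
The sine of the angle between $D_i$ and $D_{i'}$ is thus at least $b\tau/6>\rho$, and the tubes are separated.

\paragraph{The volume bound.}
By~\eqref{eq:kakeya}, the sets $Q_i$ of the group cover a volume of at least
\[
\frac{c}{8b\tau}\cdot\frac{m\rho^2}{\Lambda_n}=\frac{m\,bc\tau}{2048\,\Lambda_n}.
\]
These volumes add up over the groups, and their sum is at most $2$. So at most $4096\Lambda_n/(bc\tau)$ objects were kept, which proves Lemma~\ref{lem:count}.\qed

\section{Reduction to parallelepipeds}
\label{sec:reduction}

We write $A\preceq B$ if $B$ contains a translate of $A$.

\subsection{Rounding each object}

\begin{lemma}
\label{lem:round}
Given a convex polyhedron $K$ with coordinate widths at most $1$, we can compute in polynomial time a standard parallelepiped $P$ with $P\preceq K\preceq30P$.
\end{lemma}

\begin{proof}
Let $D=K-K$. By linear programming, we find three vectors in $D$: a vector $f_3$ with largest $z$-coordinate, a horizontal vector $f_2$ with largest $y$-coordinate, and a vector $f_1$ on the $x$-axis with largest $x$-coordinate. Each of them is the vector of a segment in $K$. Since $K=\frac13(K+K+K)$, we get $\frac13\Par(f_1,f_2,f_3)\preceq K$.

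Let $w=\mu_1f_1+\mu_2f_2+\mu_3f_3\in D$. The choice of $f_3$ gives $|\mu_3|\leq1$. Then $w-\mu_3f_3$ is a horizontal vector in $2D$, so $|\mu_2|\leq2$. Then $\mu_1f_1\in4D$, so $|\mu_1|\leq4$. This shows $K\preceq\Par(4f_1,2f_2,f_3)$.

Choose $\beta,\gamma\in(\frac1{12},\frac16]$ so that the $y$-coordinate $b$ of $\beta f_2$ and the $z$-coordinate $c$ of $\gamma f_3$ are powers of two. Let $P=\Par(g_1,g_2,g_3)$, where
\[
g_1=\tfrac13f_1,\qquad g_2=\beta f_2,\qquad g_3=\gamma f_3+tg_2,
\]
and $t\in[-\frac12,\frac12]$ makes the $y$-coordinate of $g_3$ an integer multiple of $b$.

In the basis $f_1,f_2,f_3$, the points of $P$ have coefficients of absolute value at most $\frac16,\frac18,\frac1{12}$. Hence $P\preceq K$, and in particular $P$ has coordinate widths at most $1$. Conversely, if $|\mu_1|\leq2$, $|\mu_2|\leq1$, and $|\mu_3|\leq\frac12$, then
\[
\mu_1f_1+\mu_2f_2+\mu_3f_3=3\mu_1g_1+\Bigl(\frac{\mu_2}\beta-\frac{t\mu_3}\gamma\Bigr)g_2+\frac{\mu_3}\gamma g_3
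\]
has coefficients of absolute value at most $6,15,6$. Hence $K\preceq30P$.
\end{proof}

\subsection{Shrinking the container}

The next lemma is the only place where the translational algorithm uses $\delta>0$.

\begin{lemma}
\label{lem:cut}
Suppose that objects with coordinate widths at most $w$ are packed in $[0,L]^3$. In polynomial time, we can find an axis-parallel cube of side $w+\delta$ such that the objects contained in it carry at least a $\lceil L/\delta\rceil^{-3}$ fraction of the profit.
\end{lemma}

\begin{proof}
Cover $[0,L)^3$ by $\lceil L/\delta\rceil^3$ half-open grid cubes of side $\delta$. Classify the objects by the grid cube that contains the lowest corner of their bounding box. Each class lies in a cube of side $w+\delta$, and we take the most profitable class.
\end{proof}

\subsection{Proofs of the approximation guarantees}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:polylog}]
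Discard all objects that have a coordinate width greater than $1$. Round each remaining $K_i$ by Lemma~\ref{lem:round} to a standard parallelepiped $P_i$ of type $(b_i,c_i)$. We divide the objects into $O(\log^2n)$ classes, and compute for each class a packing of some of its parallelepipeds in a $2\times3\times1$ box.
\begin{enumerate}[1.]
\item The objects with $c_i<1/n$ form one class. We pack all of them by putting their bounding boxes on top of each other.
\item The objects with $b_i<1/n\leq c_i$ form one class. We pack all of them by arranging their shadows as in Lemma~\ref{lem:fan} with $h=1$.
\item Every type with $b,c\geq1/n$ forms one class, to which we apply Algorithm~\ref{alg:type}.
\end{enumerate}

Some class contains a subset $S$ of an optimal solution with $p(S)=\Omega(\OPT/\log^2n)$. Since $P_i\preceq K_i$, the parallelepipeds of $S$ can be packed into the unit cube. In the first two cases we earn at least $p(S)$, and in the third case Lemma~\ref{lem:type} applies. So the best of our packings has profit $\Omega(\OPT/(\Lambda_n\log^3n))$.

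We scale this packing by $30$ and put each $K_i$ inside its copy of $30P_i$. We then apply Lemma~\ref{lem:cut} with $L=90$. The result fits into a cube of side $1+\delta$, and into the unit cube if all coordinate widths are at most $1-\delta$. The approximation ratio is
\[
O\bigl(\delta^{-3}\Lambda_n\log^3n\bigr),
\]
and both theorems follow from the bounds on $\Lambda_n$ given after~\eqref{eq:kakeya}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Rotate each object so that a diameter is parallel to the first axis, and a diameter of its projection along this axis is parallel to the second axis. Its bounding box then has at most $6$ times its volume; see~\cite{AS18}. A sufficiently close rational rotation, with polynomially many bits, achieves the factor $7$. From now on, $K_i$ denotes the rotated object.

Fix a set $\mathcal U$ of $O(\delta^{-3})$ rational rotations that comes within $\delta/4$ of every rotation in operator norm. Call $K_i$ \emph{eligible} for $U\in\mathcal U$ if $UK_i$ has coordinate widths at most $1+\delta/2$. An object in an optimal solution has diameter at most $\sqrt3$, so it is eligible for the member of $\mathcal U$ closest to its rotation in that solution. Hence, for some $U$, there is a set of eligible objects with total volume at most $1$ and profit at least $\OPT/|\mathcal U|$. We try all $U$, and find such a set with at least half this profit by the greedy algorithm for the ordinary knapsack problem.

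The bounding boxes of the selected $K_i$ have total volume at most $7$ and sides at most $\frac32\sqrt3<3$. By a result of Li and Cheng~\cite{LC90}, as stated in~\cite{KKR25}, axis-parallel boxes with sides at most $1$ and total volume $V$ can be packed by translations into $[0,1]^2\times[0,4V+8]$ in polynomial time. After scaling, this packs our boxes into a $3\times3\times30$ box. We rotate the whole packing by $U$. It now lies in an axis-parallel cube of side $31$, and all its objects have coordinate widths at most $1+\delta/2$. Lemma~\ref{lem:cut}, with $\delta/2$ in place of $\delta$, loses a further factor $O(\delta^{-3})$.
\end{proof}

\section{Hardness without augmentation}
\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. Let $G$ be a graph on $\{1,\ldots,n\}$, where $n$ exceeds a sufficiently large absolute constant. We use the parameters
\[
M=3n,\qquad R=20n,\qquad H=R^{n+1},\qquad\mu=H^{-3},\qquad\nu=H^{-4},\qquad\eta=H^{-6}.
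\]
All constants hidden in $O(\cdot)$ in this section are absolute.

\subsection{Representing the graph}

We first work in the slab $[0,1]\times\R^2$ with coordinates $(h,s,t)$. For $\alpha,\beta\geq0$, not both zero, we use the homogeneous notation
\[
[\alpha,\beta,s,t]=\frac{(\beta,s,t)}{\alpha+\beta}.
\]
Vertex $j$ has four \emph{end points}
\begin{equation}
\label{eq:ends}
[R^{-j},0,1,0],\qquad[R^{-j},0,0,1],\qquad[0,R^j,-1,0],\qquad[0,R^j,0,-1].
\end{equation}
An edge $kl$ with $k<l$ has the \emph{contact point}
\begin{equation}
\label{eq:contact}
C_{kl}=\Bigl[R^{-l},\ R^k,\ \frac12-\frac{k+l}{2M},\ -\frac12-\frac{k+l}{2M}\Bigr].
\end{equation}
Let $Z_j$ be the convex hull of the end points of $j$ and the contact points of the edges at $j$. If $ij$ is an edge, then $Z_i$ and $Z_j$ share its contact point. Otherwise they stay apart.

\begin{lemma}
\label{lem:separate}
If $i<j$ are not adjacent, then the closed $\mu$-neighbourhoods of $Z_i$ and $Z_j$ in the maximum norm are disjoint.
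\end{lemma}

\begin{proof}
Consider the linear form
\[
\ell(\alpha,\beta,s,t)=M(s+t)+(i+j)(s-t)-\tfrac12R^j\alpha+\tfrac12R^{-i}\beta.
\]
On the quadruple in~\eqref{eq:contact}, it takes the value
\[
i+j-k-l-\tfrac12R^{j-l}+\tfrac12R^{k-i}=\varphi(k-i)-\varphi(j-l),
\qquad\text{where }\varphi(m)=\tfrac12R^m-m.
\]
For integers $m$, we have
\[
\varphi(0)=\tfrac12,\qquad1<\varphi(m)<n+1\quad(-n\leq m\leq-1),\qquad\varphi(m)\geq n+2\quad(m\geq1).
\]
As $ij$ is not an edge, the following list contains all quadruples that generate $Z_j$ and $Z_i$, together with their values under $\ell$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lll}
\text{end points of $j$ with $h=0$:}&M\pm(i+j)-\frac12&\geq n,\\
\text{end points of $j$ with $h=1$:}&-M\pm(i+j)+\frac12R^{j-i}&\geq5n,\\
C_{kj}\text{ with }k<j,\ k\neq i\text{:}&\varphi(k-i)-\varphi(0)&\geq\frac12,\\
C_{jl}\text{ with }l>j\text{:}&\varphi(j-i)-\varphi(j-l)&\geq1,\\[4pt]
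\text{end points of $i$ with $h=0$:}&M\pm(i+j)-\frac12R^{j-i}&\leq-5n,\\
\text{end points of $i$ with $h=1$:}&-M\pm(i+j)+\frac12&\leq-n,\\
C_{il}\text{ with }l>i,\ l\neq j\text{:}&\varphi(0)-\varphi(j-l)&\leq-\frac12,\\
C_{ki}\text{ with }k<i\text{:}&\varphi(k-i)-\varphi(j-i)&\leq-1.
\end{array}
\]
The affine function $F(h,s,t)=\ell(1-h,h,s,t)$ takes the value $\ell(\alpha,\beta,s,t)/(\alpha+\beta)$ at the point $[\alpha,\beta,s,t]$. All our quadruples have $\alpha+\beta\leq2R^n\leq H/2$. Therefore $F\geq1/H$ on $Z_j$ and $F\leq-1/H$ on $Z_i$. The absolute values of the coefficients of $h,s,t$ in $F$ sum to at most $R^n+2M\leq H$. Moving a point by $\mu$ in the maximum norm thus changes $F$ by at most $H^{-2}$, which does not change its sign.
\end{proof}

We map the slab to a thin region around a diagonal of the cube by the linear bijection
\[
\Phi(h,s,t)=(h+\eta s,\ h+\eta t,\ h).
\]
Let $e_1,e_2,e_3$ be the standard basis and $\one=(1,1,1)$. For a vertex $j$, put $\xi=\eta R^j$ and $\xi'=\eta R^{-j}$, so that $\xi'\leq\xi\leq H^{-5}$. The images of the end points~\eqref{eq:ends} are
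\[
A_1=\xi e_1,\qquad A_2=\xi e_2,\qquad B_1=\one-\xi'e_1,\qquad B_2=\one-\xi'e_2,
\]
and they lie on edges of the cube. To prevent a half-turn of the object about its long axis, we add the point
\[
A_3=\tfrac12(A_1+A_2)+\xi\nu f,\qquad\text{where }f=(-1,-1,2).
\]
Let $K_j$ be the convex hull of $A_1,A_2,A_3,B_1,B_2$ and of the sets $\Phi(C+[-\mu,\mu]^3)$, where $C$ ranges over the contact points of the edges at $j$. The points $A_1,A_2,A_3,B_1$ are affinely independent, so $K_j$ is full-dimensional. It has $O(n)$ vertices, whose coordinates are rational numbers with $O(n\log n)$ bits.

\begin{lemma}
\label{lem:represent}
Every $K_j$ lies in $[0,1]^3$ and touches all six faces. If $i\neq j$ are not adjacent, then $K_i\cap K_j=\emptyset$. If they are adjacent, then $K_i\cap K_j$ contains a ball of radius $H^{-9}/2$.
\end{lemma}

\begin{proof}
The points $A_1,A_2,B_1,B_2$ and $A_3=\xi(\frac12-\nu,\frac12-\nu,2\nu)$ lie in the cube, and every face contains one of the first four. A contact point $C_{kl}=(h,s,t)$ satisfies $|s|,|t|\leq1$, $h\geq\frac12$, and $1-h=1/(1+R^{k+l})\geq2H^{-2}$. Hence $\Phi(C_{kl}+[-\mu,\mu]^3)$ lies in the cube as well.

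The point
\[
\Phi^{-1}(A_3)=\bigl(2\xi\nu,\ R^j(\tfrac12-3\nu),\ R^j(\tfrac12-3\nu)\bigr)
\]
is within $\nu H=\mu$ of the point $(0,R^j/2,R^j/2)\in Z_j$ in the maximum norm. So $\Phi^{-1}(K_j)$ lies in the closed $\mu$-neighbourhood of $Z_j$, and the second claim follows from Lemma~\ref{lem:separate}.

Finally, $\Phi^{-1}(x,y,z)=(z,(x-z)/\eta,(y-z)/\eta)$. Thus $\Phi(C+[-\mu,\mu]^3)$ contains the ball of radius $\eta\mu/2=H^{-9}/2$ around $\Phi(C)$.
\end{proof}

\subsection{Rotations do not help}

Since $K_j$ touches all six faces, no other translate of it fits into the cube. We now show that rotations give almost no additional freedom.

\begin{lemma}
\label{lem:pinned}
Let $g$ be an isometry of $\R^3$ with $g(K_j)\subseteq[0,1]^3$. Then there is a symmetry $\sigma$ of the cube such that $\sigma\circ g$ moves every point of $K_j$ by $O(H^{-10})$.
\end{lemma}

\begin{proof}
We repeatedly compose $g$ with symmetries of the cube, and keep calling the result $g$.

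We first locate the two ends. For $k,l\in\{1,2\}$, we have
\begin{equation}
\label{eq:long}
\|B_l-A_k\|^2=3-2(\xi+\xi')+\|\xi e_k+\xi'e_l\|^2\geq3-4\xi.
\end{equation}
Two points of the cube differ by at most $1$ in each coordinate. So $g(A_1)$ and $g(B_1)$ differ by at least $\sqrt{1-4\xi}\geq1-4\xi$ in each coordinate. After reflecting the cube in some of its middle planes, we may assume that $g(A_1)\in[0,4\xi]^3$ and $g(B_1)\in[1-4\xi,1]^3$. The vectors
\[
X_k=g(A_k),\qquad Y_l=\one-g(B_l)\qquad(k,l\in\{1,2\})
\]
then have nonnegative coordinates and norm $O(\xi)$. Expanding $\|\one-X_k-Y_l\|^2$ and comparing with~\eqref{eq:long} gives
\begin{equation}
\label{eq:depth}
\|X_k\|_1+\|Y_l\|_1=\xi+\xi'+O(\xi^2).
\end{equation}

Next, we determine $X_1$ and $X_2$. Vectors $X,X'$ with nonnegative coordinates satisfy
\begin{equation}
\label{eq:corner}
\|X-X'\|^2\leq\|X\|^2+\|X'\|^2\leq\|X\|_\infty\|X\|_1+\|X'\|_\infty\|X'\|_1.
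\end{equation}
Since $\|Y_1-Y_2\|^2=2\xi'^2$, this shows that $\|Y_l\|_1\geq\xi'$ for some $l$. By~\eqref{eq:depth}, we get $\|X_k\|_1\leq\xi+O(\xi^2)$ for both $k$. Since $\|X_1-X_2\|^2=2\xi^2$, a second use of~\eqref{eq:corner} gives $\|X_k\|_\infty\geq\xi-O(\xi^2)$ for both $k$. So each $X_k$ is within $O(\xi^2)$ of one of $\xi e_1,\xi e_2,\xi e_3$. They are close to different ones, because their distance is $\sqrt2\,\xi$. After permuting the coordinates, we may assume that
\begin{equation}
\label{eq:near-end}
X_1=\xi e_1+O(\xi^2),\qquad X_2=\xi e_2+O(\xi^2).
\end{equation}

Let $U$ be the linear part of $g$. By~\eqref{eq:near-end}, we have $U(e_1-e_2)=e_1-e_2+O(\xi)$. Both $B_1-A_1$ and its image under $U$ equal $\one+O(\xi)$, so $U\one=\one+O(\xi)$. The vectors $\one$, $e_1-e_2$, and $f$ form an orthogonal basis, and $U$ is orthogonal. Hence $Uf=\pm f+O(\xi)$. The third coordinate of
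\[
g(A_3)=\tfrac12(X_1+X_2)+\xi\nu\,Uf
\]
is therefore $\xi(\pm2\nu+O(\xi))$. It must be nonnegative, and $\xi\leq\nu/H$, so the sign is positive. We conclude that $\|U-I\|=O(\xi)$.

We turn to the other end. We have $Y_1-Y_2=\xi'U(e_1-e_2)=\xi'(e_1-e_2)+O(\xi^2)$. As $Y_2$ is nonnegative, the first coordinate of $Y_1$ is at least $\xi'-O(\xi^2)$. On the other hand, \eqref{eq:depth} and~\eqref{eq:near-end} give $\|Y_1\|_1\leq\xi'+O(\xi^2)$. So $Y_1=\xi'e_1+O(\xi^2)$.

Thus $g$ moves both $A_1$ and $B_1$ by $O(\xi^2)$. Being affine, it moves every point of the segment $A_1B_1$ by $O(\xi^2)$. All points of $\Phi^{-1}(K_j)$ have $|s|,|t|\leq H$, so every point of $K_j$ is within $O(\eta H)=O(H^{-5})$ of this segment. Such a point is moved by
\[
O(\xi^2)+\|U-I\|\cdot O(H^{-5})=O(H^{-10}).\qedhere
\]
\end{proof}

\subsection{Proof of the hardness result}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
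Given $G$, we construct $K_1,\ldots,K_n$ in polynomial time and give them unit profits. By Lemma~\ref{lem:represent}, the objects of an independent set form a packing in their given positions.

Conversely, consider a packing of some of the objects into the unit cube by isometries $g_j$. Lemma~\ref{lem:pinned} assigns to each packed object one of the $48$ symmetries of the cube. Suppose that two adjacent vertices $i,j$ receive the same symmetry $\sigma$. By Lemma~\ref{lem:represent}, $K_i\cap K_j$ contains a ball of radius $H^{-9}/2$. The isometries $\sigma\circ g_i$ and $\sigma\circ g_j$ move its centre by $O(H^{-10})$, which is less than the radius when $n$ is large. So the centre is an interior point of both $\sigma(g_i(K_i))$ and $\sigma(g_j(K_j))$, which is impossible in a packing. Every packing is therefore a union of at most $48$ independent sets.

Let $\alpha(G)$ and $\chi(G)$ be the independence number and the chromatic number, and let $\OPT_{\mathrm{bin}}$ be the smallest number of unit cubes that hold all objects. Under translations as well as under rigid motions, we have shown that
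\[
\alpha(G)\leq\OPT\leq48\,\alpha(G),\qquad\frac{\chi(G)}{48}\leq\OPT_{\mathrm{bin}}\leq\chi(G).
\]
Zuckerman~\cite{Zuckerman07} proved that, for every $\varepsilon'>0$, it is NP-hard to approximate $\alpha(G)$ or $\chi(G)$ within $n^{1-\varepsilon'}$. Since $48n^{1-\varepsilon}\leq n^{1-\varepsilon/2}$ for large $n$, the theorem follows.
\end{proof}

\section{Concluding remarks}

Our bounds settle the dependence on $n$ up to a factor $n^\varepsilon$, but they leave a gap in the dependence on $\delta$. In a cube of side $1+\delta$, the objects of Section~\ref{sec:hard} can be translated by at most $\delta$ in each coordinate. The translational reduction therefore survives augmentation by $\delta=H^{-10}=2^{-\Theta(n\log n)}$. Unless $\mathrm P=\mathrm{NP}$, an algorithm running in time polynomial in the input size and $\log(1/\delta)$ thus cannot replace the factor $\delta^{-3}$ in Theorem~\ref{thm:main} by $\log^{1-\varepsilon}(1/\delta)$. We do not know whether a factor polylogarithmic in $1/\delta$ is possible. Relatedly, our hard instances use numbers with $\Theta(n\log n)$ bits, and it remains open how well the problem can be approximated without augmentation when the input numbers are polynomially bounded.

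\end{document}
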